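\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ULR}{\mathbb{U}^{\mathrm{LR}}_{A/k}}
\newcommand{\UHS}{\mathbb{U}^{\mathrm{HS}}_{A/k}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
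\newtheorem{nota}[thm]{Remark}

\title{Hasse--Schmidt modules and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Narv\'aez Macarro: over any commutative algebra of characteristic $0$, Hasse--Schmidt modules are the same as modules with an integrable connection, and the two filtered enveloping algebras are isomorphic. We write a Hasse--Schmidt derivation as a Taylor series in non-commuting derivations, and apply the connection to each of them.
\bigskip

\noindent Keywords: Hasse--Schmidt derivation, substitution map, integrable connection, Taylor series, enveloping algebra.

\noindent {\sc MSC: 13N15, 13N10, 14F10.}
\end{abstract}

\section*{Introduction}

Fix a commutative algebra $A$ over a commutative ring $k$. A {\em Hasse--Schmidt derivation} of $A$ is a possibly truncated power series $D=\sum D_\alpha\bfs^\alpha$, with $D_\alpha\in\End_k(A)$ and $D_0=1$, such that $D(aa')=D(a)D(a')$. These series can be multiplied. They can also be transformed by {\em substitution maps} $\varphi$, which replace the variables by series with coefficients in $A$:
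$$\varphi\bullet D=\sum\varphi(\bfs^\alpha)D_\alpha.$$
A {\em HS-structure} on an algebra $R$ over $A$ \cite[\S 3.1]{envelop} attaches to each $D$ a series $\Psi(D)$ with coefficients in $R$, respecting both operations and a Leibniz rule. For $R=\End_k(E)$, or its opposite, one obtains the notion of a left, or right, {\em HS-module} $E$. The first order part of $\Psi$ is a map $\nabla:\Der_k(A)\to R$ satisfying the axioms of an integrable connection. Such maps are called {\em LR-admissible}.
\smallskip

Narv\'aez Macarro \cite[2.2.5, 2.2.7, 2.2.8]{source} proved the following for $\QQ\subset k$, with no smoothness or finiteness assumption on $A$:
\begin{itemize}
\item[(I)] Each LR-admissible map $\nabla$ comes from exactly one HS-structure $\Psi$. It is characterized by $\varepsilon(\Psi(D))=\overline\nabla(\varepsilon(D))$, where $\varepsilon$ is the logarithmic derivative along the Euler vector field (see Theorem \ref{thm:main}).
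\item[(II)] The canonical map from the enveloping algebra of the Lie--Rinehart algebra $\Der_k(A)$ to that of the Hasse--Schmidt derivations is an isomorphism of filtered algebras (see Theorem \ref{thm:kappa}).
\item[(III)] HS-modules and modules with an integrable connection form the same category (see Corollary \ref{cor:modules}).
\end{itemize}

The proof in \cite{source} defines $\Psi$ by the differential equation in (I) and checks each axiom by a separate argument. The substitution axiom relies on the theory of partial logarithmic derivatives and on their transformation law \cite[Theorems 3.1.6 and 3.2.5]{vsder}. The proof of (II) then uses the commutativity of the graded enveloping algebra and a surjection onto it from a divided power algebra \cite[\S\S 3.3, 3.4]{envelop}.
\smallskip

Our proof needs none of these results. At each finite level of truncation, $D$ is a Taylor series in finitely many derivations, and we define $\Psi$ by
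$$
\sum_{\mu\in\N^n}\frac{b_1^{\mu_1}\cdots b_n^{\mu_n}}{\mu!}\,\delta_1^{\mu_1}\cdots\delta_n^{\mu_n}
\quad\longmapsto\quad
\sum_{\mu\in\N^n}\frac{b_1^{\mu_1}\cdots b_n^{\mu_n}}{\mu!}\,\nabla(\delta_1)^{\mu_1}\cdots\nabla(\delta_n)^{\mu_n}.
$$
Here the $b_i$ are series over $A$ without constant term, and the $\delta_i$ are arbitrary: they need not commute, be independent, or even be distinct. With this freedom, a substitution only changes the $b_i$, and a product of two Taylor series is a longer Taylor series. So the axioms hold by inspection, once we know that the rule is well defined. This is a single application of the chain rule (Proposition \ref{prop:key}). The same formula gives uniqueness and controls the filtrations, so that (II) and (III) follow formally.
\smallskip

Several ingredients have earlier sources. For coordinate vector fields on a smooth variety, the rule above is the classical Taylor formula for the stratification of an integrable connection (cf.\ \cite[\S 2]{BO}). The expression of Hasse--Schmidt derivations by substitution from a fixed one is studied in \cite{FN} and \cite[\S 6]{subst}, and Lemma \ref{lemma:exist} is an elementary variant of those results; see also the decomposition theorem of \cite{NT}. The interplay of products and substitutions is treated in general in \cite[\S 5]{subst}. We differentiate a product of exponentials as Wei and Norman do \cite{WN}. The map $\varepsilon$ comes from \cite{Mirza,vsder}, and the idea of using it for this problem from \cite{source}, as does Proposition \ref{prop:nabla}. Everything we use is proved below.
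\medskip

The paper is arranged as follows.
\smallskip

In Section 1 we fix the notations for power series, substitution maps and Hasse--Schmidt derivations.
\smallskip

In Section 2 we recall HS-structures and their connections, introduce Taylor series, and deduce (I), (II) and (III).

\section{Notations and preliminaries}

\subsection{Notations}

The following conventions are in force in the whole paper.
\medskip

\noindent $k$ is a commutative ring containing $\QQ$, and $A$ is any commutative $k$-algebra.
\smallskip

\noindent $R$ is a {\em $k$-algebra over $A$}: an associative $k$-algebra with a map of $k$-algebras $A\to R$, whose image need not be central. A filtration $(R_d)_{d\ge0}$ of $R$ is a ring filtration such that $A$ maps into $R_0$.
\smallskip

\noindent $\Delta\subset\N^p$ and $\Omega\subset\N^q$ are {\em co-ideals}: non-empty subsets which are downward closed for the componentwise order.
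\smallskip

\noindent $M[[\bfs]]_\Delta$ is the group of series $\sum_{\alpha\in\Delta}m_\alpha\bfs^\alpha$ with coefficients in an abelian group $M$. The variables $s_1,\dots,s_p$ are central, and $\bfs^\alpha=0$ for $\alpha\notin\Delta$. The series without constant term form $M[[\bfs]]_{\Delta,+}$.
\smallskip

\noindent $\ord(m)$ is the least $|\alpha|$ with $m_\alpha\ne0$, and $\ord(0)=\infty$.
\smallskip

\noindent $\overline f$ is the coefficientwise extension to series of an additive map $f$.
\smallskip

\noindent $\U^p(R;\Delta)$ is the multiplicative group $1+R[[\bfs]]_{\Delta,+}$, and $r^*$ is the inverse of $r$.

\subsection{The logarithmic derivative}

The {\em Euler derivation} of $R[[\bfs]]_\Delta$ is $\chi(\sum r_\alpha\bfs^\alpha)=\sum|\alpha|r_\alpha\bfs^\alpha$. For $r\in\U^p(R;\Delta)$ we put
$$\varepsilon(r):=r^*\chi(r)\in R[[\bfs]]_{\Delta,+}.$$

\begin{lemma}\label{lemma:inj}
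The map $\varepsilon$ is injective on $\U^p(R;\Delta)$.
\end{lemma}

\begin{proof}
The equality $\chi(r)=r\,\varepsilon(r)$ reads $|\alpha|r_\alpha=\sum_{\beta<\alpha}r_\beta\,\varepsilon(r)_{\alpha-\beta}$. As $r_0=1$ and $\QQ\subset k$, it determines $r$ recursively.
\end{proof}

\subsection{Substitution maps and Hasse--Schmidt derivations}

A {\em substitution map} is a map of $A$-algebras $\varphi:A[[\bfs]]_\Delta\to A[[\bft]]_\Omega$ such that the $\varphi(s_i)$ have no constant term. It does not lower orders, so it is continuous. It acts on $R[[\bfs]]_\Delta$ by
$$\varphi\bullet r:=\sum_\alpha\varphi(\bfs^\alpha)\,r_\alpha\in R[[\bft]]_\Omega.$$
This action is additive and continuous. It is not multiplicative in general, but since $A$ is commutative one sees on monomials that
\begin{equation}\label{eq:linear}
\varphi\bullet(c\,r\,x)=\varphi(c)\,(\varphi\bullet r)\,x\qquad\text{for } c\in A[[\bfs]]_\Delta,\ x\in R.
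\end{equation}

A series $D\in\End_k(A)[[\bfs]]_\Delta$ is the same as a $k[[\bfs]]_\Delta$-linear operator on $A[[\bfs]]_\Delta$. We write $D(c)$ for its value at $c$, and $Dc$ for the product of operators. The {\em Hasse--Schmidt derivations} are the $D\in\U^p(\End_k(A);\Delta)$ with
\begin{equation}\label{eq:HS}
D_\alpha(aa')=\sum_{\beta+\gamma=\alpha}D_\beta(a)D_\gamma(a')\qquad\text{for } a,a'\in A,\ \alpha\in\Delta.
\end{equation}
Equivalently, $D$ is a ring automorphism of $A[[\bfs]]_\Delta$. They form a group $\HS^p_k(A;\Delta)$. Substitution maps preserve them, because $(\varphi\bullet D)(a)=\varphi(D(a))$ for $a\in A$. The elements of $\HS^1_k(A;\{0,1\})$ are the $1+\delta s$ with $\delta\in\Der_k(A)$.

\section{Main results}

\subsection{The connection underlying a HS-structure}

We begin with the definitions, taken from \cite[\S 3.1]{envelop} and \cite[\S 2.1]{source}.

\begin{defi}
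A {\em HS-structure} on $R$ is a family of maps $\Psi:\HS^p_k(A;\Delta)\to\U^p(R;\Delta)$, one for each $p$ and $\Delta$, such that:
\begin{enumerate}
\item[(H1)] $\Psi(DD')=\Psi(D)\Psi(D')$;
\item[(H2)] $\Psi(D)\,a=D(a)\,\Psi(D)$ for $a\in A$;
\item[(H3)] $\Psi(\varphi\bullet D)=\varphi\bullet\Psi(D)$ for every substitution map $\varphi$.
\end{enumerate}
\end{defi}

\begin{defi}
A map $\nabla:\Der_k(A)\to R$ is {\em LR-admissible} if it is left $A$-linear, preserves brackets, and satisfies the Leibniz rule $\nabla(\delta)a=a\nabla(\delta)+\delta(a)$ for $a\in A$. The {\em tautological} example is the inclusion $\Der_k(A)\subset\End_k(A)$.
\end{defi}

\begin{defi}
Let $E$ be an $A$-module. A {\em left HS-module} structure on $E$ is a HS-structure $\Psi$ on $\End_k(E)$, and a {\em left integrable connection} on $E$ is a LR-admissible map $\nabla$ to $\End_k(E)$. The {\em right} versions use $\End_k(E)^{\rm opp}$. Morphisms are the $A$-linear maps which commute with all the $\Psi(D)_\alpha$, respectively with all the $\nabla(\delta)$.
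\end{defi}

\begin{nota}\label{nota:finite}
A family $\Psi$ defined only for finite co-ideals, and satisfying (H1)--(H3) for them, extends uniquely to a HS-structure. Indeed, truncations are substitution maps, so by (H3) we can and must define $\Psi(D)$ as the limit of the values of $\Psi$ on the truncations of $D$ to total degree $\le m$. Products and substitutions are compatible with these truncations, so the axioms pass to the limit.
\end{nota}

Given a HS-structure $\Psi$ on $R$, we define $\nabla_\Psi:\Der_k(A)\to R$ by
$$\Psi(1+\delta s)=1+\nabla_\Psi(\delta)\,s\qquad(s^2=0).$$

\begin{prop}[{\cite[Proposition 2.1.7]{source}}]\label{prop:nabla}
The map $\nabla=\nabla_\Psi$ is LR-admissible.
\end{prop}

\begin{proof}
Additivity follows from (H1), the Leibniz rule from (H2), and $A$-linearity from (H3) for $s\mapsto as$. Modulo $s^2$ and $t^2$ we have
$$(1+\delta s)(1+\eta t)=(1+\eta t)(1+\delta s)(1+[\delta,\eta]st).$$
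Apply $\Psi$, using (H1) and the substitutions of $s$, $t$ and $st$ for $s$. The coefficient of $st$ gives $\nabla(\delta)\nabla(\eta)=\nabla(\eta)\nabla(\delta)+\nabla([\delta,\eta])$.
\end{proof}

\subsection{Taylor series}

In this section all the co-ideals $\Delta,\Omega$ are finite, and $\nabla:\Der_k(A)\to R$ is LR-admissible. For a list $\bfx=(x_1,\dots,x_n)$ in a ring and $\mu\in\N^n$, we write $\bfx^\mu$ for the ordered product $x_1^{\mu_1}\cdots x_n^{\mu_n}$, and $\mu!=\mu_1!\cdots\mu_n!$.

\begin{defi}
Let $\bfb=(b_1,\dots,b_n)$ be a list in $A[[\bfs]]_{\Delta,+}$ and $\bfdelta=(\delta_1,\dots,\delta_n)$ a list in $\Der_k(A)$, with $n\ge0$. Put $x_i=\nabla(\delta_i)$. The associated {\em Taylor series} is
$$T_\nabla(\bfb;\bfdelta):=\sum_{\mu\in\N^n}\frac{\bfb^\mu}{\mu!}\,\bfx^\mu\in\U^p(R;\Delta).$$
When $\nabla$ is tautological we write $T(\bfb;\bfdelta)$.
\end{defi}

The sum is finite, since the $b_i$ are nilpotent. If $\varphi_\bfb:A[[z_1,\dots,z_n]]\to A[[\bfs]]_\Delta$ is the substitution map $z_i\mapsto b_i$, then
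\begin{equation}\label{eq:exp}
T_\nabla(\bfb;\bfdelta)=\varphi_\bfb\bullet\left(e^{z_1x_1}\cdots e^{z_nx_n}\right).
\end{equation}

\begin{lemma}\label{lemma:rules}
The series $D=T(\bfb;\bfdelta)$ is a Hasse--Schmidt derivation, and:
\begin{enumerate}
\item[(T1)] $T_\nabla(\bfb;\bfdelta)\,T_\nabla(\bfc;\bfeta)=T_\nabla(\bfb,D(\bfc);\bfdelta,\bfeta)$, where commas denote concatenation;
\item[(T2)] $T_\nabla(\bfb;\bfdelta)\,c=D(c)\,T_\nabla(\bfb;\bfdelta)$ for $c\in A[[\bfs]]_\Delta$;
\item[(T3)] $\varphi\bullet T_\nabla(\bfb;\bfdelta)=T_\nabla(\varphi(\bfb);\bfdelta)$ for every substitution map $\varphi:A[[\bfs]]_\Delta\to A[[\bft]]_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(T3) follows from (\ref{eq:linear}). For (T2) we may take $c\in A$, as the variables are central. The iterated Leibniz rule is
$$\frac{\bfx^\mu}{\mu!}\,c=\sum_{\nu+\rho=\mu}\frac{\bfdelta^\nu(c)}{\nu!}\,\frac{\bfx^\rho}{\rho!}.$$
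Multiplying on the left by $\bfb^\mu$ and summing over $\mu$ gives (T2). In the tautological case (T2) says $D(cc')=D(c)D(c')$, so $D\in\HS^p_k(A;\Delta)$. Finally, put $r=T_\nabla(\bfb;\bfdelta)$ and $y_j=\nabla(\eta_j)$. By (T2),
$$r\sum_\nu\frac{\bfc^\nu}{\nu!}\,\bfy^\nu=\sum_\nu\frac{D(\bfc)^\nu}{\nu!}\,r\,\bfy^\nu=\sum_{\mu,\nu}\frac{\bfb^\mu D(\bfc)^\nu}{\mu!\,\nu!}\,\bfx^\mu\bfy^\nu,$$
which is (T1).
\end{proof}

\begin{lemma}\label{lemma:exist}
Every $D\in\HS^p_k(A;\Delta)$ can be written as $T(\bfb;\bfdelta)$, where the $b_i$ are monomials $\bfs^\alpha$ of degree at least $\ord(D-1)$.
\end{lemma}

\begin{proof}
Since $\Delta$ is finite, we can use descending induction on $\ell=\ord(D-1)$. If $D=1$, take $n=0$. Otherwise the $D_\alpha$ with $|\alpha|=\ell$ are derivations, by (\ref{eq:HS}). Let $D'$ be the tautological Taylor series of the lists $(\bfs^\alpha)_{|\alpha|=\ell}$ and $(D_\alpha)_{|\alpha|=\ell}$, with the indices $\alpha\in\Delta$ in any order. It agrees with $D$ up to degree $\ell$, so $D=D'D''$ with $D''\in\HS^p_k(A;\Delta)$ and $\ord(D''-1)>\ell$. Apply the induction hypothesis to $D''$ and then (T1), noting that $D'$ fixes the monomials.
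\end{proof}

Such an expression of $D$ is far from unique. The next proposition shows that the choice does not matter.

\begin{prop}\label{prop:key}
Let $D=T(\bfb;\bfdelta)$ and $r=T_\nabla(\bfb;\bfdelta)$. Then $\varepsilon(D)$ belongs to $\Der_k(A)[[\bfs]]_{\Delta,+}$ and
$$\varepsilon(r)=\overline\nabla(\varepsilon(D)).$$
In particular, $r$ depends only on $D$ and $\nabla$.
\end{prop}

\begin{proof}
Let $F=e^{z_1x_1}\cdots e^{z_nx_n}\in R[[\bfz]]$. Differentiating $F$ with respect to $z_i$ inserts $x_i$ after the $i$th factor. We move it to the right end by the identity $y\,e^{zx}=e^{zx}\,e^{-z\ad x}(y)$, which holds because left and right multiplication by $x$ commute. As $\nabla$ preserves brackets, we obtain
$$\frac{\partial F}{\partial z_i}=F\cdot e^{-z_n\ad x_n}\cdots e^{-z_{i+1}\ad x_{i+1}}(x_i)=\sum_{\nu\in\N^n}\bfz^\nu F\,\nabla(\theta_{i,\nu}),$$
where the derivations $\theta_{i,\nu}$ are defined by
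$$\sum_\nu\theta_{i,\nu}\,\bfz^\nu=e^{-z_n\ad\delta_n}\cdots e^{-z_{i+1}\ad\delta_{i+1}}(\delta_i).$$
The chain rule for $\chi(\bfb^\mu)$, together with (\ref{eq:linear}) and (\ref{eq:exp}), now gives the finite sum
$$\chi(r)=\sum_i\chi(b_i)\left(\varphi_\bfb\bullet\frac{\partial F}{\partial z_i}\right)=\sum_{i,\nu}\chi(b_i)\,\bfb^\nu\,r\,\nabla(\theta_{i,\nu}).$$
By (T2) we have $c\,r=r\,D^*(c)$ for $c\in A[[\bfs]]_\Delta$. Since $\nabla$ is $A$-linear, it follows that
$$\chi(r)=r\,\overline\nabla(\omega),\qquad\omega:=\sum_{i,\nu}D^*\big(\chi(b_i)\,\bfb^\nu\big)\,\theta_{i,\nu}\in\Der_k(A)[[\bfs]]_{\Delta,+}.$$
The series $\omega$ does not involve $R$ or $\nabla$, so the tautological case of this equality shows that $\omega=\varepsilon(D)$. The last assertion follows from Lemma \ref{lemma:inj}.
\end{proof}

\subsection{HS-structures versus LR-admissible maps}

Co-ideals are again arbitrary. For $D\in\HS^p_k(A;\Delta)$ and $\alpha\in\Delta$, let $\ell_\alpha(D)\in\{1,2,\dots,\infty\}$ be the order of the truncation of $D-1$ to $\{\beta\mid\beta\le\alpha\}$, and put
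$$d_\alpha(D):=\lfloor|\alpha|/\ell_\alpha(D)\rfloor\le|\alpha|.$$

\begin{thm}\label{thm:main}
For each LR-admissible map $\nabla:\Der_k(A)\to R$ there is exactly one HS-structure $\Psi$ on $R$ with $\nabla_\Psi=\nabla$. On finite co-ideals it is given by
\begin{equation}\label{eq:taylor}
\Psi(T(\bfb;\bfdelta))=T_\nabla(\bfb;\bfdelta).
\end{equation}
Moreover, for every co-ideal $\Delta$ and every $D\in\HS^p_k(A;\Delta)$:
\begin{enumerate}
\item[(a)] $\varepsilon(D)\in\Der_k(A)[[\bfs]]_{\Delta,+}$, and $\Psi(D)$ is the only $r\in\U^p(R;\Delta)$ such that $\varepsilon(r)=\overline\nabla(\varepsilon(D))$.
\item[(b)] If $R$ is filtered and $\nabla$ takes values in $R_1$, then $\Psi(D)_\alpha\in R_{d_\alpha(D)}\subset R_{|\alpha|}$ for all $\alpha\in\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em Existence.} By Lemma \ref{lemma:exist} and Proposition \ref{prop:key}, formula (\ref{eq:taylor}) defines $\Psi$ on finite co-ideals. For $D=T(\bfb;\bfdelta)$ and $D'=T(\bfc;\bfeta)$, we use (T1) and (T3) first for the tautological map and then for $\nabla$:
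\begin{gather*}
\Psi(DD')=T_\nabla(\bfb,D(\bfc);\bfdelta,\bfeta)=\Psi(D)\Psi(D'),\\
\Psi(\varphi\bullet D)=T_\nabla(\varphi(\bfb);\bfdelta)=\varphi\bullet\Psi(D).
\end{gather*}
Axiom (H2) is (T2). So $\Psi$ extends to a HS-structure by Remark \ref{nota:finite}. Since $1+\delta s=T(s;\delta)$ modulo $s^2$, we have $\nabla_\Psi=\nabla$.
\medskip

\noindent{\em Uniqueness.} Let $\Psi$ be any HS-structure with $\nabla_\Psi=\nabla$. For a derivation $\delta$ we have $e^{z\delta}\in\HS^1_k(A;\N)$. By (H1) and (H3), the series $f(z)=\Psi(e^{z\delta})$ satisfies
$$f(z+z')=f(z)f(z'),\qquad f(z)\equiv1+\nabla(\delta)z\pmod{z^2}.$$
The coefficient of $z'$ gives $df/dz=f\,\nabla(\delta)$, hence $f(z)=e^{z\nabla(\delta)}$. Now (H1), (H3) and (\ref{eq:exp}) show that $\Psi$ satisfies (\ref{eq:taylor}). This determines $\Psi$, by Lemma \ref{lemma:exist} and Remark \ref{nota:finite}.
\medskip

\noindent(a) Apply Proposition \ref{prop:key} to each finite truncation of $D$, and then Lemma \ref{lemma:inj}.
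\medskip

\noindent(b) We may truncate to $\Delta=\{\beta\mid\beta\le\alpha\}$ and assume $D\neq1$. Write $D=T(\bfb;\bfdelta)$ as in Lemma \ref{lemma:exist}. Then $\Psi(D)_\alpha$ is the sum of the $\bfx^\mu/\mu!\in R_{|\mu|}$ such that $\bfb^\mu=\bfs^\alpha$, and this condition forces $|\mu|\,\ell_\alpha(D)\le|\alpha|$.
\end{proof}

We now recall the two enveloping algebras. Both are $k$-algebras over $A$ given by generators and relations.
\begin{itemize}
\item[-)] $\ULR$ \cite[\S 2]{Rinehart} is generated by $A$ and symbols $\sigma(\delta)$, subject to the relations saying that $\sigma$ is LR-admissible.
\item[-)] $\UHS$ \cite[\S 3.3]{envelop} is generated by $A$ and symbols $\Upsilon(D)_\alpha$, subject to the relations saying, coefficient by coefficient, that $\Upsilon$ is a HS-structure.
\end{itemize}
Thus each LR-admissible map to $R$ is $f\circ\sigma$, and each HS-structure on $R$ is $\overline g\circ\Upsilon$, for unique maps $f$ and $g$ of $k$-algebras over $A$. In both algebras, the $d$th step of the filtration is spanned by the products of generators of total weight at most $d$. Elements of $A$ have weight $0$, the $\sigma(\delta)$ have weight $1$, and $\Upsilon(D)_\alpha$ has weight $d_\alpha(D)$.\footnote{The proof below works unchanged for the weights $|\alpha|$, or for any weights between $d_\alpha(D)$ and $|\alpha|$. All these choices therefore give the same filtration when $\QQ\subset k$.} The canonical map
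$$\kappa:\ULR\longrightarrow\UHS$$
is defined by $\kappa\circ\sigma=\nabla_\Upsilon$, which makes sense by Proposition \ref{prop:nabla}.

\begin{thm}\label{thm:kappa}
The map $\kappa$ is an isomorphism of $k$-algebras over $A$, and both $\kappa$ and its inverse preserve the filtrations.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} there is a HS-structure $\Psi$ on $\ULR$ with $\nabla_\Psi=\sigma$. Define $\lambda:\UHS\to\ULR$ by $\overline\lambda\circ\Upsilon=\Psi$. Then $\lambda\kappa\sigma=\lambda\nabla_\Upsilon=\nabla_\Psi=\sigma$, so $\lambda\kappa$ is the identity. The HS-structure $\overline{\kappa\lambda}\circ\Upsilon=\overline\kappa\circ\Psi$ has underlying map $\kappa\sigma=\nabla_\Upsilon$. By uniqueness it equals $\Upsilon$, so $\kappa\lambda$ is the identity too.

It suffices to check the filtrations on generators. The element $\kappa(\sigma(\delta))=\Upsilon(1+\delta s)_1$ has weight at most $1$. The element $\lambda(\Upsilon(D)_\alpha)=\Psi(D)_\alpha$ lies in step $d_\alpha(D)$, by Theorem \ref{thm:main}(b).
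\end{proof}

\begin{cor}\label{cor:modules}
The functor $(E,\Psi)\mapsto(E,\nabla_\Psi)$ is an isomorphism from the category of left (resp.\ right) HS-modules onto the category of $A$-modules with a left (resp.\ right) integrable connection.
\end{cor}

\begin{proof}
By the presentations above, these are the categories of left (resp.\ right) modules over $\UHS$ and over $\ULR$, and the functor is restriction of scalars along $\kappa$.
\end{proof}

\end{document}
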